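\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,bm,esint}
\usepackage[margin=1.2in]{geometry}
\usepackage{cite}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\GE}{\mathcal{GE}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Consistency of the properly-weighted graph Laplacian]{A short proof of consistency for the properly-weighted graph Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

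\begin{abstract}
Laplacian learning on a random geometric graph forgets a fixed set of labels as the number of unlabeled points grows. Calder and Slep\v{c}ev proved that this is cured by edge weights that blow up fast enough at the labels: the graph minimizers then converge to the solution of a continuum problem that takes the labeled values.

We give a short, self-contained proof of their theorem under its original hypotheses. It rests on one pointwise inequality, a graph version of the fundamental theorem of calculus along a segment. Integrating over the starting point of the segment gives compactness. Averaging over its end point shows that the labels survive. No graph function is mollified, and no trace theorem, optimal matching theorem or earlier $\Gamma$-convergence result is used.
\end{abstract}

\keywords{semi-supervised learning, graph Laplacian, singular weights, asymptotic consistency}
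\subjclass{49J45, 49J55, 35J20, 62G20}

\maketitle

\section{Introduction}

In semi-supervised learning one is given many data points, of which only a few carry labels, and the geometry of the whole data set is used to label the rest. The method of Zhu, Ghahramani and Lafferty \cite{ZGL} joins nearby points by weighted edges and extends the labels by minimizing the Dirichlet energy of the resulting graph. If the labeled set $\Gamma$ stays fixed while the sample grows, the minimizer flattens to a constant with spikes at the labels \cite{NSZ,ElA,ST}. The reason is that in dimension $d\geq 2$ the continuum Dirichlet energy does not see individual points.

Known remedies include $p$-Laplacians with $p>d$ \cite{ElA,Cal,ST}, powers of the Laplacian \cite{WT}, and a growing number of labels \cite{CST}. Shi, Osher and Zhu \cite{SOZ} proposed to strengthen the edges at the labels. Calder and Slep\v{c}ev \cite{CS} instead multiply all edge weights by a truncation of a function that grows like $\dist(x,\Gamma)^{-\alpha}$. Their main theorem \cite[Theorem~3.1]{CS} says that for $\alpha>d-2$ the minimizers converge to the solution of a weighted continuum problem in which the labels are retained. Du and Scott \cite{DS} later studied related nonlocal energies with general exponents and a variable interaction range, taking the large sample limit and the local limit separately.

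The only proof of this theorem that we know is the one in \cite{CS}. It imports the $\Gamma$-convergence and compactness of unconstrained graph energies from \cite{GTS16,GTS18,ST}, and the optimal matching rates from \cite{GTS15}. It then develops a trace theory for singularly weighted Sobolev spaces \cite[Section~2.1]{CS}. To bring a graph function within reach of that theory, it passes to a nonlocal energy with a second truncation level, mollifies, modifies the result near the labels, and estimates how far the labeled values have moved \cite[Lemmas~3.9--3.12 and Section~3.2]{CS}.

\subsubsection*{A segment inequality on the graph}
In this paper we estimate the graph function directly. To see how, recall that a smooth function $f$ satisfies
\begin{equation}\label{eq:ftc}
|f(x+y)-f(x)|\leq |y|\int_0^1|\nabla f(x+ty)|\,dt .
\end{equation}
Taking the $L^2$ norm in $x$ gives the estimate behind Rellich's theorem. Setting $x=0$ and averaging in $y$, as in the proof of Morrey's inequality \cite[Section~7.8]{GT}, gives
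\[
\fint_{B(0,r)}|f-f(0)|\,dx\leq C\int_{B(0,r)}\frac{|\nabla f|}{|x|^{d-1}}\,dx
\leq Cr^{\frac{\alpha+2-d}{2}}\Big(\int_{B(0,r)}\frac{|\nabla f|^2}{|x|^{\alpha}}\,dx\Big)^{1/2}
\]
when $\alpha>d-2$. Our observation is that \eqref{eq:ftc} holds on the graph, with a Riemann sum in place of the integral, for \emph{every} starting point, including a labeled vertex (Lemma~\ref{lem:segment}). This is because nearby vertices have many common neighbors. Both computations can then be repeated on the graph, and they give compactness and the persistence of the labels. The limiting energy is identified by a weak convergence argument away from $\Gamma$.

The ingredients have precedents. Common neighbors are used in \cite[Proposition~4.8]{CS} and in \cite{MvG} to bound the difference across an edge by the total energy; see also \cite[Lemma~4.1]{ST}. We keep instead the local energies at the two endpoints. This gives an inequality of Haj\l asz type \cite{Haj}, which can be summed along a segment. The kernel $|x|^{1-d}$ appears, for $H^1$ functions, in \cite[Lemma~3.12]{CS}. Comparison with the continuum through transport maps is due to Garc\'ia Trillos and Slep\v{c}ev \cite{GTS16}. Translation estimates are a standard route to compactness for nonlocal energies \cite{BBM,AABPT}, and weak limits of difference quotients are used for such energies in \cite{AMRT}.

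\subsection{Model and definitions}\label{sec:model}

The setting is that of \cite{CS}. Let $d\geq2$ and let $\Omega\subset\R^d$ be a bounded, connected, open set with Lipschitz boundary. The labels are given by a function $g:\Gamma\to\R$ on a nonempty finite set $\Gamma\subset\Omega$. The points $x_1,x_2,\dots$ are independent samples from a probability measure $\mu=\rho\,dx$ on $\Omega$, where $\rho$ is continuous and lies between two positive constants. We write
\[
X_n=\{x_1,\dots,x_n\},\qquad \X_n=X_n\cup\Gamma,\qquad \mu_n=\frac1n\sum_{i=1}^n\delta_{x_i}.
\]
The kernel is $\eta(h)=\bm\eta(|h|)$, where $\bm\eta:[0,\infty)\to[0,\infty)$ is nonincreasing, is at least $1$ on $[0,1]$, and vanishes on $(2,\infty)$. We put $\eta_\eps(h)=\eps^{-d}\eta(h/\eps)$.

The weight $\gamma\geq1$ is continuous on $\overline\Omega\setminus\Gamma$, infinite on $\Gamma$, and equal to $1+(r_0/\dist(x,\Gamma))^\alpha$ near $\Gamma$, where $r_0,\alpha>0$. Fix $r_*\in(0,\frac12]$ so small that the closed balls of radius $r_*$ about the points of $\Gamma$ are disjoint and lie in $\Omega$. For each $z\in\Gamma$ we then have
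\begin{equation}\label{eq:gamma}
\gamma(x)\geq c|x-z|^{-\alpha}\ \text{ on }\Omega,\qquad
\gamma(x)\leq C|x-z|^{-\alpha}\ \text{ on }B(z,r_*).
\end{equation}
Throughout, $c$ and $C$ are positive constants depending only on $\Omega,\Gamma,\rho,\eta$ and $\gamma$.

For $\zeta\in(1,\infty]$ let $\gamma_\zeta=\min\{\gamma,\zeta\}$. The energy of $u:\X_n\to\R$ is
\begin{equation}\label{eq:energy}
\GE_{n,\eps,\zeta}(u)=\frac1{n^2\eps^2}\sum_{x,y\in\X_n}\gamma_\zeta(x)\,\eta_\eps(x-y)\,|u(x)-u(y)|^2 .
\end{equation}
When $\zeta=\infty$ we use the conventions $\infty\cdot0=0$ and $1/\infty=0$. The learning problem is
\begin{equation}\label{eq:discrete}
\text{minimize }\ \GE_{n,\eps,\zeta}(u)\ \text{ among all }u:\X_n\to\R\text{ with }u=g\text{ on }\Gamma .
\end{equation}

\subsection{Outline}
Section~\ref{sec:continuum} states the continuum problem and proves the one approximation lemma that we need for it. Section~\ref{sec:convergence} contains the main result, Theorem~\ref{thm:main}, and its proof. Appendix~\ref{sec:background} states the textbook facts that we use, recalls the metrics $d_\infty$ and $TL^2$, and proves two standard facts about the sample.

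\section{Analysis of the continuum problem}\label{sec:continuum}

Let $(f)_{z,r}=\fint_{B(z,r)}f\,dx$ denote the average of $f$ over a ball, and set
\begin{gather*}
\E(f)=\frac12\int_\Omega\gamma|\nabla f|^2\rho^2\,dx,\\
\A=\Big\{f\in H^1(\Omega)\ :\ \E(f)<\infty\ \text{ and }\ \lim_{r\to0}(f)_{z,r}=g(z)\text{ for all }z\in\Gamma\Big\}.
\end{gather*}
The limit of the averages is the definition of the value of $f$ at $z$ in \cite{CS}, so the continuum problem of that paper is
\begin{equation}\label{eq:continuum}
\text{minimize }\ \E(f)\ \text{ among all }f\in\A .
\end{equation}
It has at most one solution. Indeed, $\A$ is convex, so two minimizers have the same gradient by strict convexity. They therefore differ by a constant, which the labels force to be zero. Existence will come out of the proof of Theorem~\ref{thm:main}.

Let $\Sm$ consist of the restrictions to $\Omega$ of those functions in $C_c^\infty(\R^d)$ that equal $g(z)$ in a neighborhood of each $z\in\Gamma$. It is a nonempty subset of $\A$. The next lemma is a form of \cite[Corollary~2.5]{CS}. We prove it directly, with a cutoff that serves another purpose in \cite[Lemma~A.4]{CS}.

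\begin{lemma}\label{lem:dense}
We have $\inf_{\Sm}\E=\inf_{\A}\E$.
\end{lemma}

\begin{proof}
It suffices to approximate each $f\in\A$ by elements of $\Sm$ in the seminorm $\E^{1/2}$. Take $\chi\in C_c^\infty(B(0,1))$ with $\chi=1$ on $B(0,\frac12)$, and put $\chi_{z,r}(x)=\chi((x-z)/r)$. For $r<r_*$ the function
\[
f_r=f-\sum_{z\in\Gamma}\chi_{z,r}\,\big(f-(f)_{z,r}\big)+\sum_{z\in\Gamma}\chi_{z,r_*}\,\big(g(z)-(f)_{z,r}\big)
\]
equals $g(z)$ on $B(z,r/2)$. The energy of the second sum tends to $0$ with $r$, because $\E(\chi_{z,r_*})<\infty$ and $(f)_{z,r}\to g(z)$. For the first sum, note that $\nabla\chi_{z,r}=0$ on $B(z,r/2)$. By \eqref{eq:gamma} and Poincar\'e's inequality,
\begin{align*}
\E\big(\chi_{z,r}(f-(f)_{z,r})\big)
&\leq C\int_{B(z,r)}\Big(\gamma|\nabla f|^2+r^{-\alpha-2}|f-(f)_{z,r}|^2\Big)dx\\
&\leq C\int_{B(z,r)}(\gamma+r^{-\alpha})|\nabla f|^2\,dx
\leq C\int_{B(z,r)}\gamma|\nabla f|^2\,dx ,
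\end{align*}
which also tends to $0$. Thus $\E(f_r-f)\to0$.

Now fix $r$, extend $f_r$ to a compactly supported function in $H^1(\R^d)$, and mollify it. The mollifications eventually equal $g(z)$ on each $B(z,r/4)$, and $\gamma$ is bounded outside these balls. Hence they lie in $\Sm$ and converge to $f_r$ in the seminorm $\E^{1/2}$.
\end{proof}

\section{Discrete to continuum convergence}\label{sec:convergence}

The main result is the following. Here $a_n\gg b_n$ means that $b_n/a_n\to0$.

\begin{theorem}[Calder and Slep\v{c}ev]\label{thm:main}
Let $\alpha>d-2$. Suppose that $\eps_n>0$ and $\zeta_n\in(1,\infty]$ satisfy
\[
\eps_n\to0,\qquad \eps_n\gg d_\infty(\mu,\mu_n),\qquad \zeta_n\gg n\eps_n^2 ,
\]
and let $u_n$ solve \eqref{eq:discrete} with $\eps=\eps_n$ and $\zeta=\zeta_n$. Then, almost surely, $(\mu_n,u_n)\to(\mu,u)$ in $TL^2$, where $u$ is the unique solution of \eqref{eq:continuum}.
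\end{theorem}

For the rest of this section we assume these hypotheses and write $\GE_n=\GE_{n,\eps_n,\zeta_n}$. We fix a realization in which the $x_i$ are distinct, avoid $\Gamma$, and satisfy the conclusion of Lemma~\ref{lem:hole}. This excludes only a null event, and everything that follows is deterministic.

Lemma~\ref{lem:map} provides Borel maps $T_n$ from $\Omega$ onto $\X_n$ such that
\begin{equation}\label{eq:T}
(T_n)_\#\mu=\mu_n,\qquad T_nz=z\ \text{ for }z\in\Gamma,\qquad \delta_n:=\sup_{x\in\Omega}|T_nx-x|\ll\eps_n .
\end{equation}
Lemma~\ref{lem:hole} gives $n\eps_n^d\gg\log n$. In particular $\zeta_n\to\infty$, and $\eps_n\geq1/n$ for large $n$. Discarding finitely many $n$, we may assume that
\begin{equation}\label{eq:scales}
8\delta_n\leq\eps_n\leq r_*,\qquad \log(1/\eps_n)\leq n\eps_n^d .
\end{equation}
Finally, let $\sigma_\eta=\frac2d\int_{\R^d}\eta(h)|h|^2\,dh$. We deduce the theorem from Proposition~\ref{prop:limit} below by the direct method.

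\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every $\varphi\in\Sm$ is a competitor in \eqref{eq:discrete}. So Proposition~\ref{prop:limit}(iii) and Lemma~\ref{lem:dense} give
\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}\GE_n(u_n)\leq\sigma_\eta\inf_\A\E<\infty .
\end{equation}

Let $v_n=u_n\circ T_n$ and $M=\max_\Gamma|g|$. We claim that $|v_n|\leq M$ once $\GE_n(u_n)$ is finite. If not, since $\Omega$ is connected and $|v_n|\leq M$ on $\Gamma$, there are $p,q\in\Omega$ with $|p-q|\leq\eps_n/2$ and $|v_n(q)|\leq M<|v_n(p)|$. Note that $|T_np-T_nq|\leq\eps_n$. Truncating $u_n$ at $\pm M$ keeps the labels, increases no term of \eqref{eq:energy}, and strictly decreases the term of the pair $(T_np,T_nq)$. This contradicts minimality.

By Proposition~\ref{prop:limit}(i), every subsequence of $(v_n)$ has a further subsequence that converges in $L^2(\Omega)$. By Proposition~\ref{prop:limit}(ii) and \eqref{eq:upper}, the limit solves \eqref{eq:continuum}. So \eqref{eq:continuum} has a solution $u$, and since it is unique, the whole sequence $v_n$ converges to it. Therefore
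\[
d_{TL^2}\big((\mu,u),(\mu_n,u_n)\big)^2\leq\delta_n^2+\int_\Omega|u-v_n|^2\,d\mu\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{remark}
Connectedness of $\Omega$ is not listed in \cite[Section~1.1]{CS}, but it follows from the hypothesis $d_\infty(\mu,\mu_n)\to0$. A bounded Lipschitz open set has finitely many components, at positive distance from one another. Each component $U$ thus satisfies $\mu_n(U)=\mu(U)$ for all large $n$. Then $n\mu(U)$ and $(n+1)\mu(U)$ are both integers, so $\mu(U)=1$.
\end{remark}

\begin{proposition}\label{prop:limit}
Let $u_n:\X_n\to\R$ be any functions with $u_n=g$ on $\Gamma$ and $\sup_n\GE_n(u_n)<\infty$, where $n$ may run through a subsequence. Put $v_n=u_n\circ T_n$.
\begin{enumerate}
\item[(i)] If the $v_n$ are uniformly bounded, then $(v_n)$ is precompact in $L^2(\Omega)$.
\item[(ii)] If $v_n\to v$ in $L^2(\Omega)$, then $v\in\A$ and $\sigma_\eta\E(v)\leq\liminf_n\GE_n(u_n)$.
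\item[(iii)] For every $\varphi\in\Sm$ we have $\GE_n(\varphi)\to\sigma_\eta\E(\varphi)$.
\end{enumerate}
\end{proposition}

The estimates behind the proposition are in Section~\ref{sec:estimates}, and its proof is in Section~\ref{sec:proof}.

\subsection{Estimates along segments}\label{sec:estimates}

In this subsection $n$ is fixed, and we drop it from $\eps_n$, $\zeta_n$ and $T_n$. Let $u:\X_n\to\R$ have finite energy and put $v=u\circ T$. The role of $|\nabla f|$ in \eqref{eq:ftc} is played by the length of the graph gradient of $u$ at the vertex $Tx$,
\[
G(x)=\Big(\frac1{\eps^2}\int_\Omega\eta_\eps(Tx-Tw)\,|v(x)-v(w)|^2\,d\mu(w)\Big)^{1/2}.
\]
Both $v$ and $G$ are defined at every point of $\Omega$. By \eqref{eq:T},
\begin{equation}\label{eq:G}
\int_\Omega\gamma_\zeta(Tx)\,G(x)^2\,d\mu(x)+\frac\zeta n\sum_{z\in\Gamma}G(z)^2\leq\GE_n(u),
\end{equation}
since the two terms on the left are exactly the contributions of $X_n\times X_n$ and of $\Gamma\times X_n$ to \eqref{eq:energy}.

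\begin{lemma}[segment inequality]\label{lem:segment}
If the segment from $x$ to $x+y$ lies in $\Omega$, and $m$ is a positive integer with $m\geq2|y|/\eps$, then
\begin{equation}\label{eq:segment}
|v(x+y)-v(x)|\leq C\eps\sum_{k=0}^mG\Big(x+\frac kmy\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $p,q\in\Omega$ with $|p-q|\leq\eps/2$, and let $W=\Omega\cap B(p,\eps/4)$. For $w\in W$, the vertex $Tw$ is within $\frac34\eps+2\delta_n\leq\eps$ of both $Tp$ and $Tq$. So $\eta_\eps(Tp-Tw)$ and $\eta_\eps(Tq-Tw)$ are at least $\eps^{-d}$, and the triangle inequality gives
\[
\mu(W)^{1/2}|v(p)-v(q)|\leq\|v(p)-v\|_{L^2(W,\mu)}+\|v(q)-v\|_{L^2(W,\mu)}
\leq\eps^{1+d/2}\big(G(p)+G(q)\big).
\]
Since $\Omega$ is Lipschitz, $\mu(W)\geq c\eps^d$. Hence $|v(p)-v(q)|\leq C\eps(G(p)+G(q))$. Sum this over consecutive pairs of the points $x+\frac kmy$.
\end{proof}

We now integrate \eqref{eq:segment} in each of its two variables. Let $\Omega_t=\{x\in\Omega:\dist(x,\partial\Omega)>t\}$.

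\begin{corollary}[translations and labels]\label{cor:two}
For all $y\in\R^d$, $z\in\Gamma$ and $r\in[\eps,r_*]$,
\begin{align}
\|v(\cdot+y)-v\|_{L^2(\Omega_{|y|})}&\leq C\,(|y|+\eps)\,\GE_n(u)^{1/2},\label{eq:translate}\\
\fint_{B(z,r)}|v-u(z)|\,dx&\leq C\Big(r^{\alpha+2-d}+\frac{n\eps^2}{\zeta}\Big)^{1/2}\GE_n(u)^{1/2}.\label{eq:label}
\end{align}
\end{corollary}

\begin{proof}
For \eqref{eq:translate} with $y\neq0$, take the $L^2(\Omega_{|y|})$ norm in $x$ of \eqref{eq:segment}, with $m=\lceil2|y|/\eps\rceil$. The right side contributes at most $C\eps(m+1)\|G\|_{L^2(\Omega)}$, and $\|G\|_{L^2(\Omega)}^2\leq C\GE_n(u)$ by \eqref{eq:G}.

For \eqref{eq:label}, translate so that $z=0$, and recall that $v(0)=u(0)$. Let $m=\lceil2r/\eps\rceil$ and $s=r/m$, so that $\eps/3\leq s\leq\eps/2$. Set $x=0$ in \eqref{eq:segment} and average over $y\in B(0,r)$. The point $\frac kmy$ is then uniformly distributed in $B(0,ks)$, so
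\begin{equation}\label{eq:potential}
\begin{split}
\fint_{B(0,r)}|v-u(0)|\,dx&\leq C\eps G(0)+C\eps\sum_{k=1}^m\fint_{B(0,ks)}G\,dx\\
&\leq C\eps G(0)+C\int_{B(0,r)}\frac{G(x)}{(|x|+\eps)^{d-1}}\,dx .
\end{split}
\end{equation}
In the last step we exchanged sum and integral and used $\eps\sum_{k>|x|/s}(ks)^{-d}\leq C(|x|+\eps)^{1-d}$.

By \eqref{eq:G}, $\eps^2G(0)^2\leq(n\eps^2/\zeta)\,\GE_n(u)$. By the Cauchy--Schwarz inequality and \eqref{eq:G}, the square of the last integral in \eqref{eq:potential} is at most $CI\,\GE_n(u)$, where
\[
I=\int_{B(0,r)}\frac{(|x|+\eps)^{2-2d}}{\gamma_\zeta(Tx)}\,dx .
\]
Since $|Tx|\leq|x|+\eps$, \eqref{eq:gamma} gives $1/\gamma_\zeta(Tx)\leq C(|x|+\eps)^\alpha+1/\zeta$. In polar coordinates, with $t=|x|+\eps\leq 2r\leq1$, we obtain
\[
I\leq C\int_\eps^{2r}\Big(t^\alpha+\frac1\zeta\Big)t^{1-d}\,dt
\leq Cr^{\alpha+2-d}+C\,\frac{\eps^{2-d}\log(1/\eps)}{\zeta}
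\leq Cr^{\alpha+2-d}+C\,\frac{n\eps^2}{\zeta}.
\]
The second inequality uses $\alpha>d-2$ and $t^{1-d}\leq\eps^{2-d}/t$. The third uses \eqref{eq:scales}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:limit}}\label{sec:proof}

Let $L=\sup_n\GE_n(u_n)$.

\begin{proof}[Proof of \textup{(i)}]
Suppose that $|v_n|\leq M$, and extend $v_n$ by zero. By \eqref{eq:translate},
\[
\|v_n(\cdot+y)-v_n\|_{L^2(\R^d)}^2\leq CL(|y|+\eps_n)^2+4M^2\,\big|\{x\in\R^d:\dist(x,\partial\Omega)\leq|y|\}\big| .
\]
Since $|\partial\Omega|=0$, the right side is as small as we wish for all large $n$ and small $|y|$. For each of the finitely many other $n$, the left side tends to $0$ with $y$ by continuity of translations in $L^2$. So the left side tends to $0$ with $y$ uniformly in $n$, and the Kolmogorov--Riesz theorem applies.
\end{proof}

For the other two parts we write the energy as an integral. For $(x,h)\in\Omega\times\R^d$ with $x+\eps_nh\in\Omega$, put
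\begin{align*}
D_nf(x,h)&=\frac{f(x+\eps_nh)-f(x)}{\eps_n},\\
a_n(x,h)&=\gamma_{\zeta_n}(T_nx)\,\eta\big(D_nT_n(x,h)\big)\,\rho(x)\,\rho(x+\eps_nh),
\end{align*}
and note that $|D_nT_n(x,h)-h|\leq2\delta_n/\eps_n\to0$. For all other $(x,h)$, set $D_nf$ and $a_n$ equal to zero. The substitution $w=x+\eps_nh$ in the first term of \eqref{eq:G} shows that, for any $u:\X_n\to\R$,
\begin{equation}\label{eq:integral}
\iint_{\Omega\times\R^d}a_n\,|D_n(u\circ T_n)|^2\,dx\,dh\leq\GE_n(u),
\end{equation}
with equality if the terms of \eqref{eq:energy} that involve a point of $\Gamma$ vanish. The monotone function $\bm\eta$ has at most countably many discontinuities, and $\zeta_n\to\infty$. Hence
\begin{equation}\label{eq:a}
a_n(x,h)\to a(x,h):=\gamma(x)\,\eta(h)\,\rho(x)^2\qquad\text{for a.e. }(x,h).
\end{equation}
Since $\eta$ is radial, every $f\in H^1(\Omega)$ satisfies
\begin{equation}\label{eq:radial}
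\iint_{\Omega\times\R^d}a\,|h\cdot\nabla f(x)|^2\,dx\,dh=\sigma_\eta\E(f).
\end{equation}

\begin{proof}[Proof of \textup{(ii)}]
Letting $n\to\infty$ in Corollary~\ref{cor:two}, and using $\zeta_n\gg n\eps_n^2$, we get
\[
\|v(\cdot+y)-v\|_{L^2(\Omega_{|y|})}\leq C\sqrt L\,|y|,\qquad
\fint_{B(z,r)}|v-g(z)|\,dx\leq C\sqrt L\,r^{(\alpha+2-d)/2}
\]
for all $y\in\R^d$, $z\in\Gamma$ and $0<r\leq r_*$. The first bound shows that $v\in H^1(\Omega)$, and the second that $(v)_{z,r}\to g(z)$. It remains to prove the energy inequality, which also gives $\E(v)<\infty$.

Let $B$ be the interior of $\{\eta>0\}$, a ball about the origin, and let $K$ be an open set compactly contained in $(\Omega\setminus\Gamma)\times B$. For large $n$, the functions $a_n$ lie between two fixed positive constants on $K$. So $D_nv_n$ is bounded in $L^2(K)$ by \eqref{eq:integral}. For $\phi\in C_c^\infty(K)$ and large $n$,
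\[
\iint\phi\,D_nv_n=\iint v_n(x)\,\frac{\phi(x-\eps_nh,h)-\phi(x,h)}{\eps_n}
\longrightarrow-\iint v\;h\cdot\nabla_x\phi=\iint\phi\;h\cdot\nabla v .
\]
Thus $D_nv_n\rightharpoonup h\cdot\nabla v$ weakly in $L^2(K)$. By \eqref{eq:a} and dominated convergence, $\sqrt{a_n}\,\psi\to\sqrt a\,\psi$ strongly for every $\psi\in L^2(K)$. It follows that $\sqrt{a_n}\,D_nv_n\rightharpoonup\sqrt a\;h\cdot\nabla v$ in $L^2(K)$. Weak lower semicontinuity of the norm and \eqref{eq:integral} give
\[
\iint_Ka\,|h\cdot\nabla v|^2\,dx\,dh\leq\liminf_{n\to\infty}\GE_n(u_n).
\]
Now let $K$ increase to $(\Omega\setminus\Gamma)\times B$, outside which $a=0$ almost everywhere, and use \eqref{eq:radial}.
\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
Choose $t>0$ so that $\varphi$ is constant on $B(z,2t)$ for each $z\in\Gamma$, and let $n$ be so large that $4\eps_n<t$. Then \eqref{eq:integral} is an equality for $u=\varphi$. Its integrand vanishes unless $|h|\leq3$ and $\dist(x,\Gamma)\geq t$. On that set it is bounded uniformly in $n$, because $\varphi$ is Lipschitz and $\dist(T_nx,\Gamma)\geq t/2$. Since $\delta_n\ll\eps_n$, we have $D_n(\varphi\circ T_n)\to h\cdot\nabla\varphi$ pointwise. The claim follows from \eqref{eq:a}, dominated convergence and \eqref{eq:radial}.
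\end{proof}

\appendix

\section{Background material}\label{sec:background}

\subsection{Sobolev spaces}
We used the following textbook facts, in which $\Omega$ is a bounded Lipschitz open set; see \cite{Bre,Leo}.
\begin{itemize}
\item We have $|\partial\Omega|=0$, and $|\Omega\cap B(p,t)|\geq ct^d$ for $p\in\Omega$ and $0<t\leq1$. Every function in $H^1(\Omega)$ extends to a compactly supported function in $H^1(\R^d)$.
\item (Poincar\'e) If $f\in H^1(B(z,r))$, then $\int_{B(z,r)}|f-(f)_{z,r}|^2\leq Cr^2\int_{B(z,r)}|\nabla f|^2$.
\item (Kolmogorov--Riesz) A bounded sequence $(f_n)$ in $L^2(\R^d)$, supported in a fixed bounded set, is precompact if $\sup_n\|f_n(\cdot+y)-f_n\|_{L^2(\R^d)}\to0$ as $y\to0$.
\item If $f\in L^2(\Omega)$ and $\sup_{y\neq0}|y|^{-1}\|f(\cdot+y)-f\|_{L^2(\Omega_{|y|})}<\infty$, then $f\in H^1(\Omega)$.
\end{itemize}

\subsection{Transportation and the \texorpdfstring{$TL^2$}{TL2} metric}
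With both infima taken over the couplings $\pi$ of $\mu$ and $\mu_n$, one defines \cite{GTS16}
\begin{align*}
d_\infty(\mu,\mu_n)&=\inf_\pi\|x-y\|_{L^\infty(\pi)},\\
d_{TL^2}\big((\mu,u),(\mu_n,u_n)\big)^2&=\inf_\pi\int\big(|x-y|^2+|u(x)-u_n(y)|^2\big)\,d\pi(x,y).
\end{align*}
A map $T$ with $T_\#\mu=\mu_n$ gives a coupling, namely the law of $(x,Tx)$ under $\mu$. The next two lemmas are well known (compare \cite{GTS15,Pen}). We prove them so that the argument depends on no matching theorem.

\begin{lemma}\label{lem:map}
If $x_1,\dots,x_n$ are distinct, there is a Borel map $T$ from $\Omega$ onto $\X_n$ that fixes each point of $\Gamma$ and satisfies $T_\#\mu=\mu_n$ and $|Tx-x|\leq3d_\infty(\mu,\mu_n)$ for every $x\in\Omega$.
\end{lemma}

\begin{proof}
Let $\delta=d_\infty(\mu,\mu_n)>0$, and take a coupling $\pi$ under which $|x-y|\leq2\delta$ almost everywhere. Partition $\Omega$ into finitely many Borel sets $Q$ of diameter at most $\delta$. Since $\mu$ has no atoms, each $Q$ splits into Borel sets $Q_i$ with $\mu(Q_i)=\pi(Q\times\{x_i\})$. Put $T=x_i$ on $Q_i$. Then $T_\#\mu=\mu_n$, and $|Tx-x|\leq3\delta$ outside a Borel null set. By continuity, $\dist(x,X_n)\leq3\delta$ for all $x\in\Omega$. Redefine $Tx$ on the null set as the nearest sample point of least index, and then on $\Gamma$ as $x$.
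\end{proof}

\begin{lemma}\label{lem:hole}
Almost surely, $d_\infty(\mu,\mu_n)^d\geq c\,(\log n)/n$ for all large $n$.
\end{lemma}

\begin{proof}
Let $N=2^k$ and $t^d=\kappa(\log N)/N$, with $\kappa>0$ fixed so that balls of radius $t$ have $\mu$-measure at most $(\log N)/(4N)$. For large $k$, choose at least $cN/\log N$ disjoint balls of radius $t$ in $\Omega$, and let $Z$ count those that miss $X_N$. Each ball does so with probability at least $(1-\frac{\log N}{4N})^N\geq N^{-1/2}$. These events are pairwise negatively correlated, because $1-p-q\leq(1-p)(1-q)$ for $p,q\geq 0$. Thus $\Var Z\leq\mathbb EZ$, and Chebyshev's inequality gives
\[
\mathbb P(Z=0)\leq1/\mathbb EZ\leq Ck\,2^{-k/2}.
\]
By the Borel--Cantelli lemma, almost surely some ball misses $X_N$ for every large $k$. For $N/2<n\leq N$ this ball also misses $X_n$, so any coupling moves the mass of the concentric ball of radius $t/2$ by at least $t/2$. Hence $d_\infty(\mu,\mu_n)^d\geq(t/2)^d\geq c\,(\log n)/n$.
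\end{proof}

\end{document}
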